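\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\title[Marcinkiewicz's convergence theorem]{Marcinkiewicz's convergence
theorem for complex and vector-valued functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every function in the disc algebra is the uniform limit of
Lagrange interpolation polynomials whose nodes are arbitrarily small
perturbations of the roots of unity. With unrestricted nodes on the circle,
the error can be brought arbitrarily close to twice the error of best
approximation, or below it, and the factor $2$ is sharp. For functions with
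values in a Banach space $X$, on the circle or on an interval, uniformly
convergent interpolation is always possible if and only if $X$ has the UMD
property.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of G.~Faber \cite{Fab}, no triangular family of nodes in $[-1,1]$
makes Lagrange interpolation converge uniformly for all continuous functions.
J.~Marcinkiewicz \cite{Mar} supplied the positive counterpart: each
\emph{real} continuous function $f$ has a family of its own. Indeed, the best
approximation to $f$ of degree at most $n$ meets $f$ at $n+1$ points, by
Chebyshev's alternation theorem.

This argument says nothing about a complex function, or about two real
functions that are to share their nodes, because the error of best
approximation then need not vanish anywhere. For the disc algebra and nodes on
the unit circle $\T$, the analogue of Faber's theorem was proved by
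S.~Ya.~Al'per \cite{Alp}. We prove the analogue of Marcinkiewicz's theorem,
and we find all Banach spaces of values for which it is true.

Let $K$ be $[-1,1]$ or $\T$, and let $X$ be a complex Banach space. If
$Z\subset K$ consists of $n+1$ points and $f:K\to X$, then $L_Zf$ denotes the
holomorphic polynomial of degree at most $n$ that agrees with $f$ on $Z$. We
write $\|f\|_\infty$ for the supremum norm on $K$ and $E_n(f)$ for the distance
in this norm from $f$ to the $X$-valued polynomials of degree at most $n$. The
functions with $E_n(f)\to0$ form the space $A(K;X)$. It consists of all
continuous functions when $K=[-1,1]$, and it is the $X$-valued disc algebra
when $K=\T$.

\begin{theorem}\label{hilbert}
Let $X$ be a Hilbert space, for instance $X=\C$, and let $f:K\to X$ be weakly
continuous. Then, for every $n\ge0$,
\[
 \inf_Z\|L_Zf\|_\infty\le\|f\|_\infty
 \qquad\text{and}\qquad
 \inf_Z\|f-L_Zf\|_\infty\le 2E_n(f),
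\]
where $Z$ ranges over the sets of $n+1$ points in $K$. For $K=\T$ and $X=\C$,
the constant $2$ is best possible for every $n$.
\end{theorem}

Thus the factor $\log n$ that is unavoidable for fixed nodes disappears when
the nodes may depend on $f$. Our main result describes the exact scope of this
phenomenon, and shows that the nodes hardly need to move. Let $R$ be the Riesz
projection, which deletes the negative frequencies, and let $R_p(X)$ be its
norm on $L^p(\T;X)$. For $1<p<\infty$, this norm is finite exactly when $X$ is
a UMD space \cite{Bur,Bo83}.

\begin{theorem}\label{main}
A complex Banach space $X$ is a UMD space if and only if for every
$f\in A(K;X)$ there are sets $Z(n)$ of $n+1$ points in $K$ such that
$L_{Z(n)}f\to f$ uniformly on $K$.

Moreover, let $X$ be a UMD space, let $f:\T\to X$ be weakly continuous, and let
$0<\delta\le1/4$. Then for every $n\ge0$ there is a set
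$Z=\{e^{it_j}\}_{j=0}^n$ with
\begin{equation}\label{kadets}
 \left|t_j-\frac{2\pi j}{n+1}\right|\le\frac{2\pi\delta}{n+1},
 \qquad 0\le j\le n,
\end{equation}
such that, with an absolute constant $C$,
\begin{equation}\label{bound}
 \|L_Zf\|_\infty\le C\,R_{1/\delta}(X)\,\|f\|_\infty .
\end{equation}
\end{theorem}

Perturbations of the form \eqref{kadets} were studied by C.~K.~Chui,
X.-C.~Shen, and L.~Zhong \cite{CSZ}. J.~Marzo and K.~Seip \cite{MS} proved that
all of them preserve the $L^p$ Marcinkiewicz--Zygmund inequalities precisely
when $2\delta<\min(1/p,1-1/p)$. Their theorem says that small perturbations do
no harm for $1<p<\infty$. Ours says that a suitable small perturbation repairs
the failure at $p=\infty$ for any given function. For $X=\C$, the constant in
\eqref{bound} is $O(1/\delta)$.

Since the functions may be vector-valued, one family of nodes can serve a whole
space of scalar functions.

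\begin{corollary}\label{space}
Let $Y$ be a UMD space that is continuously embedded in $A(K;\C)$. Then there
are sets $Z(n)$ of $n+1$ points in $K$ such that $L_{Z(n)}f\to f$ uniformly for
every $f$ in $Y$.
\end{corollary}

In particular, the theorems of Faber and Al'per fail on every Hilbert space
continuously embedded in $C[-1,1]$ or in the disc algebra, however rough its
members may be.

We have not found these results in the literature, even for $X=\C$. It matters
that the nodes lie on $K$. If nodes inside the disc are allowed, then
Rouch\'e's theorem is available for scalar functions, and we claim no novelty
for that variant.

The positive results come from turning an estimate in the mean, valid for an
arbitrary measure, into a uniform estimate by means of Ky Fan's minimax
inequality \cite{Fan}. For Hilbert spaces, the estimate in the mean is the one
behind the theorem of P.~Erd\H{o}s and P.~Tur\'an \cite{ET}. For UMD spaces, we
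use the link between displacements of nodes and arguments of outer functions,
as in S.~Khrushchev's proof of the Kadets $1/4$ theorem \cite{Khr} and in
\cite{MS}. The use of a regular majorant of an arbitrary weight is in the
spirit of J.~Bourgain \cite{Bo84} and J.~L.~Rubio de Francia \cite{RdF}. The UMD
property has appeared in interpolation theory in the work of H.~K\"onig and
N.~J.~Nielsen \cite{KN} on $L^p$ inequalities at the zeros of Jacobi
polynomials. In our case, the difficulty in proving necessity is that the
nodes are chosen after the function and are completely arbitrary.

\section{Preliminaries}

We write $m$ for normalized Lebesgue measure on $\T$, $\|\cdot\|_p$ for the
norm in $L^p(m)$, and $\widetilde v$ for the conjugate function of $v$. The set
$\mathcal M$ of probability measures on $K$ is given the weak-star topology, in
which it is compact and metrizable.

Ky Fan's inequality \cite{Fan} concerns a real function $\Phi$ on $M\times M$,
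where $M$ is a compact convex subset of a Hausdorff topological vector space.
If $\Phi$ is lower semicontinuous in the first variable and concave in the
second, and $\Phi(\mu,\mu)\le c$ for all $\mu$, then some $\mu$ satisfies
$\Phi(\mu,\nu)\le c$ for all $\nu$. We use it in the following form.

\begin{lemma}\label{fan}
Let $1\le p<\infty$. For each $\mu\in\mathcal M$, let $g_\mu:K\to X$ be
continuous, and suppose that $\mu\mapsto g_\mu(x)$ is weakly continuous for
each $x\in K$. If $\int\|g_\mu\|^p\,d\mu\le c^p$ for all $\mu$, then
$\|g_\mu\|_\infty\le c$ for some $\mu$.
\end{lemma}

\begin{proof}
The function $\Phi(\mu,\nu)=\int\|g_\mu\|^p\,d\nu$ is affine in $\nu$. It is
lower semicontinuous in $\mu$, by the weak lower semicontinuity of the norm and
Fatou's lemma. Apply Ky Fan's inequality and let $\nu$ run through the point
masses.
\end{proof}

We need some standard facts about Banach spaces; see \cite{HNVW}. A UMD space
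is reflexive, and duals and finite direct sums of UMD spaces are UMD spaces.
Hence, if $X$ is not a UMD space, neither is any closed subspace of finite
codimension. Each such subspace then contains finite-dimensional spaces $E$
with $R_q(E)$ arbitrarily large, for any fixed $1<q<\infty$.

By a theorem of Pisier, either $X$ contains the spaces $\ell^1_k$ uniformly, or
$X$ has type $p$ for some $1<p\le2$. In the latter case, Kahane's inequality
gives, for $1\le s<\infty$,
\begin{equation}\label{type}
 \operatorname*{Average}_{\pm}\Big\|\sum_{j=1}^M\pm x_j\Big\|^s
 \le C_{X,s}\,M^{s/p}\qquad\text{whenever all }\|x_j\|\le1 .
\end{equation}

We call finite-dimensional subspaces $E_0,E_1,\dots$ of $X$ \emph{separated} if
\begin{equation}\label{sep}
 \|x_j\|\le4\Big\|\sum_i x_i\Big\|
\end{equation}
for all $j$ and all finite sums with $x_i\in E_i$. Mazur's construction of
basic sequences produces such spaces one at a time. At each step, the next
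space may be any finite-dimensional subspace of a certain closed subspace of
finite codimension.

The next lemma says that the norm of $R$ is attained, up to a constant, on
bounded functions. It is a form of Calder\'on--Zygmund extrapolation, and we
include the proof because we need a constant that does not depend on the space.

\begin{lemma}\label{test}
For $1<q<\infty$ there is $c_q>0$ with the following property. For every
finite-dimensional space $E$ there is an $E$-valued Laurent polynomial $\eta$,
all of whose frequencies are congruent to $1$ modulo $3$, such that
$\|\eta\|\le1$ on $\T$ and $\|R\eta\|_q\ge c_qR_q(E)$.
\end{lemma}

\begin{proof}
We first show that, for $1<a<b<\infty$,
\begin{equation}\label{extra}
 \|Rg\|_1\le\kappa\|g\|_a\ \text{ for all }g\in L^a(\T;E)
 \quad\Longrightarrow\quad R_b(E)\le C_{a,b}\,\kappa .
\end{equation}
If $\phi$ is an automorphism of the unit disc $\D$, then
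$R(g\circ\phi)-(Rg)\circ\phi$ is constant. Applying the hypothesis to
$g\circ\phi$, we get
\[
 \inf_{x\in E}\int\|Rg-x\|\,dm_z\le\kappa\Big(\int\|g\|^a\,dm_z\Big)^{1/a},
 \qquad z\in\D,
\]
where $m_z$ is harmonic measure at $z$. So the sharp maximal function of the
scalar function $\|Rg\|$ is at most $C\kappa$ times the $a$th root of the
Hardy--Littlewood maximal function of $\|g\|^a$. The Fefferman--Stein
inequality $\|F\|_b\le C_b(\|F^\#\|_b+\|F\|_1)$ \cite{FS} now gives
\eqref{extra}.

Let $\kappa$ be the supremum of $\|R\eta\|_q$ over all $E$-valued Laurent
polynomials bounded by $1$ on $\T$, and let primes denote conjugate exponents.
By duality, $\|Rg\|_1\le\kappa\|g\|_{q'}$ for $E^*$-valued $g$. With $b=2q'$,
\eqref{extra} gives $R_{b'}(E)=R_b(E^*)\le C_q\kappa$. Since $b'<q$, a second
application of \eqref{extra} gives $R_q(E)\le C_q'\kappa$. Finally, replacing
$\eta(z)$ by $z\eta(z^3)$ changes neither the supremum norm of $\eta$ nor
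$\|R\eta\|_q$.
\end{proof}

\section{Proof of Theorem \ref{hilbert}}

Let $\nu\in\mathcal M$ have infinite support, and let $\Phi_{n+1}$ be its monic
orthogonal polynomial of degree $n+1$. For $K=[-1,1]$, let $Z(\nu)$ be the zero
set of $\Phi_{n+1}$. For $K=\T$, let it be the zero set of
$\Phi_{n+1}(z)+z^{n+1}\overline{\Phi_{n+1}(1/\bar z)}$. In both cases, $Z(\nu)$
consists of $n+1$ distinct points $z_j$ of $K$, and these depend continuously
on the moments of $\nu$. They are the nodes of the Gauss and Szeg\H{o}
quadrature formulas, respectively. These formulas have positive weights
$\lambda_j$ with sum $1$. The first is exact for polynomials of degree at most
$2n+1$, and the second for trigonometric polynomials of degree at most $n$
\cite{JNT}. Since $X$ is a Hilbert space, they apply to $\|L_{Z(\nu)}f\|^2$, and
we obtain the Erd\H{o}s--Tur\'an inequality
\[
 \int\|L_{Z(\nu)}f\|^2\,d\nu=\sum_{j=0}^n\lambda_j\|f(z_j)\|^2
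 \le\|f\|_\infty^2 .
\]

Fix $0<\varepsilon<1$ and a measure $\sigma\in\mathcal M$ with infinite
support. For $\mu\in\mathcal M$, put $\nu=(1-\varepsilon)\mu+\varepsilon\sigma$
and $g_\mu=L_{Z(\nu)}f$. By Lagrange's formula, $g_\mu(x)$ is weakly continuous
in $\mu$, and we have just seen that
$\int\|g_\mu\|^2d\mu\le(1-\varepsilon)^{-1}\|f\|_\infty^2$. Lemma~\ref{fan}
gives a set $Z$ with $\|L_Zf\|_\infty\le(1-\varepsilon)^{-1/2}\|f\|_\infty$.
This proves the first inequality. The second follows when we apply the first to
$f-P$, because
\begin{equation}\label{shift}
 f-L_Zf=(f-P)-L_Z(f-P)\qquad\text{if }\deg P\le n .
\end{equation}

To prove sharpness, take $f(z)=z^{n+1}$, so that $E_n(f)=1$. For any
$Z\subset\T$, the error is the monic polynomial $T$ with zero set $Z$. The
average of $T(\zeta z)$ over the $(n+1)$th roots of unity $\zeta$ is
$z^{n+1}+T(0)$. Since $|T(0)|=1$, it follows that $\|T\|_\infty\ge2$. \qed

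\section{Proof of Theorem \ref{main}: Sufficiency}

Exact quadrature is no longer available, and the following lemma takes its
place. We fix $0<\delta\le1/4$ and set
\[
 p=1/\delta,\qquad N=n+1,\qquad r=e^{-1/N}.
\]
In the lemma and its proof, $C$ denotes absolute constants.

\begin{lemma}\label{nodes}
To every probability measure $\mu$ on $\T$ one can assign points
$z_j=e^{it_j}$, $0\le j\le n$, that depend continuously on $\mu$, satisfy
\eqref{kadets}, and form a set $Z(\mu)$ containing $1$ and invariant under
complex conjugation, in such a way that
\begin{equation}\label{mean}
 \Big(\int\|P(r^2\zeta)\|^p\,d\mu(\zeta)\Big)^{1/p}
 \le C\,R_p(X)\max_j\|P(z_j)\|
\end{equation}
for all $X$-valued polynomials $P$ of degree at most $n$.
\end{lemma}

\begin{proof}
The Poisson kernel $k(\zeta)=(1-r^2)/|1-r\zeta|^2$ is comparable to
$N(1+N|1-\zeta|)^{-2}$. Let $\check\mu$ be the reflection of $\mu$ in the real
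axis, and set
\[
 w=k*\frac{\mu+\check\mu+m}{3}.
\]
Then $w\ge1/3$, $\int w\,dm=1$, and
$w(\zeta)\le C(1+N|\zeta-\zeta'|)^2w(\zeta')$. Since $2\delta\le1/2$, the last
inequality implies
\begin{equation}\label{regular}
 k*w^{-\delta}\le Cw^{-\delta}.
\end{equation}

The function $V=\sqrt w+i\widetilde{\sqrt w}$ is holomorphic on
$\overline\D$, with positive real part and real Taylor coefficients. It
satisfies $|V|^2\ge w$ on $\T$ and $\|V\|_2^2\le2$. Let $F$ be the Fej\'er
kernel of degree $\lfloor N/2\rfloor$, so that $F\le Ck$, and put
\[
 h=F*V^{-2\delta}.
\]
This is a polynomial of degree at most $N/2$ with real coefficients. Since
sectors are convex, $h$ has no zeros in $\overline\D$ and $|\arg h|<\pi\delta$
there. By Jensen's inequality,
\[
 |h|\ge\Re h\ge2^{-1/2}F*|V|^{-2\delta}\ge2^{-1/2}\big(F*|V|^2\big)^{-\delta}.
\]
Using also \eqref{regular}, we therefore have
\begin{equation}\label{h}
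 |h|\le Cw^{-\delta}\qquad\text{and}\qquad |h|^{-p}\le C^p\,k*|V|^2
 \qquad\text{on }\T .
\end{equation}

The nodes will be the zeros of the polynomial $T(z)=h(z)-z^Nh(1/z)$, which has
degree $N$. On the circle,
\[
 T(e^{it})=h(e^{it})\big(1-e^{i\varphi(t)}\big),\qquad
 \varphi(t)=Nt-2\arg h(e^{it}).
\]
Each zero $\alpha$ of $h$ contributes $\Re\big(e^{it}/(e^{it}-\alpha)\big)<1/2$
to the derivative of $\arg h(e^{it})$, so $\varphi'\ge N/2$. Define $t_j$ by
$\varphi(t_j)=2\pi j$. Then \eqref{kadets} holds because $|\arg h|<\pi\delta$.
The set $Z(\mu)$ contains $1$ and is symmetric because $\varphi$ is odd. The
map $\mu\mapsto w$ is continuous into $C^1(\T)$, so $h$ and the points $z_j$
depend continuously on $\mu$. We also note that
\begin{equation}\label{T}
 |T'(z_j)|\ge\frac N2|h(z_j)|\qquad\text{and}\qquad
 |T(r\zeta)|\le2(k*|h|)(\zeta)\le Cw(\zeta)^{-\delta}.
\end{equation}

By \eqref{kadets}, the angles between the nodes are at least $\pi/N$. Hence
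$N^{-1}\sum_jk(\bar z_j\zeta)\le C$ on $\T$, and \eqref{h} gives
\begin{equation}\label{sumh}
 \frac1N\sum_{j=0}^n|h(z_j)|^{-p}\le C^p .
\end{equation}
Suppose that $\max_j\|P(z_j)\|\le1$, and set $c_j=-N\bar z_jP(z_j)/T'(z_j)$, so
that $\|c_j\|\le2/|h(z_j)|$. Lagrange's formula reads
\[
 P(r\zeta)=\frac{T(r\zeta)}N\sum_{j=0}^n\frac{c_j}{1-r\bar z_j\zeta}
 =T(r\zeta)\,Rg(\zeta),\qquad
 g(\zeta)=\frac1N\sum_{j=0}^nc_jk(\bar z_j\zeta).
\]
H\"older's inequality and \eqref{sumh} show that
$\|g\|_p^p\le C^pN^{-1}\sum_j\|c_j\|^p\le C^p$. Since $\|P\|^p$ is subharmonic
and $k*\mu\le3w$, we conclude from \eqref{T} that
\[
 \int\|P(r^2\zeta)\|^p\,d\mu
 \le3\int\|P(r\zeta)\|^p\,w\,dm
 \le C^p\|Rg\|_p^p\le C^pR_p(X)^p .\qedhere
\]
\end{proof}

Now let $X$ be a UMD space and let $f:\T\to X$ be weakly continuous. We apply
Lemma~\ref{fan} to $g_\mu(\zeta)=(L_{Z(\mu)}f)(r^2\zeta)$ and obtain a measure
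$\mu$ with $\|g_\mu\|_\infty\le CR_p(X)\|f\|_\infty$. If $\deg P\le n$, the
maximum principle for $z^nP(1/z)$ gives
\begin{equation}\label{bernstein}
 \max_{\zeta\in\T}\|P(\zeta)\|\le e^2\max_{\zeta\in\T}\|P(r^2\zeta)\| .
\end{equation}
This proves \eqref{bound}.

If $f$ is defined on $[-1,1]$, we apply this result to $z^nf(\Re z)$, with $2n$
in place of $n$ and $\delta=1/4$. We get a bounded interpolant $P$ at the point
$1$ and at $n$ pairs of conjugate points. The trigonometric polynomials
$z^{-n}P(z)$ and $z^nP(1/z)$ agree at these $2n+1$ points and therefore
coincide. Thus $z^{-n}P(z)=Q(\Re z)$ on $\T$, where $Q$ has degree at most $n$
and interpolates $f$ at the $n+1$ distinct real parts of the nodes.

For both choices of $K$, we thus have sets $Z$ with
$\|L_Zf\|_\infty\le C_X\|f\|_\infty$. By \eqref{shift}, there are sets $Z(n)$
with $\|f-L_{Z(n)}f\|_\infty\le C_X'E_n(f)$, and sufficiency follows.

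\begin{proof}[Proof of Corollary \ref{space}]
Let $\Delta(x)\in Y^*$ be evaluation at $x$. Since $Y$ is reflexive,
$\Delta:K\to Y^*$ is weakly continuous. Countably many of the functionals
$\Delta(x)$ separate the points of $Y$, so $Y^*$ and $Y$ are separable. Let
$(y_k)$ be dense in the unit ball of $Y$. The function
$F=(2^{-k}y_k)_{k\ge1}$ belongs to $A(K;\ell^2)$, so there are polynomials
$P_n$ of degree at most $n$ and positive numbers $\varepsilon_n\to0$ with
$\|F-P_n\|_\infty\le\varepsilon_n$. Choose $Z(n)$ so that the interpolant of
\[
 \big(\Delta,\ (F-P_n)/\varepsilon_n\big):K\to Y^*\oplus\ell^2
\]
is bounded independently of $n$. The first component shows that the operators
$L_{Z(n)}:Y\to A(K;\C)$ are uniformly bounded. The second shows that
$L_{Z(n)}y_k\to y_k$ uniformly for every $k$.
\end{proof}

The same construction works on smooth curves.

\begin{proposition}
Let $\Gamma$ be a Jordan curve of class $C^3$ and let $X$ be a UMD space. For
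every weakly continuous $f:\Gamma\to X$ and every $n$, there is a set $Z$ of
$n+1$ points on $\Gamma$ with
$\sup_\Gamma\|L_Zf\|\le C_{\Gamma,X}\sup_\Gamma\|f\|$.
\end{proposition}

\begin{proof}
After a dilation, there is a conformal map $\Psi(z)=z+O(1)$ from $|z|>1$ onto
the exterior of $\Gamma$. By the Kellogg--Warschawski theorem, $\Psi$ is $C^2$
up to $\T$ and $\Psi'\ne0$. For $\zeta\in\T$, let
\[
 \kappa(\zeta,z)=\log\frac{\Psi(\zeta)-\Psi(z)}{\zeta-z},\qquad
 \kappa(\zeta,\infty)=0 .
\]
Then $\partial_z\kappa$ is bounded on $\T\times\T$ and
$\int\kappa(\zeta,z)\,dm(z)=0$. Take the points $z_j$ and the polynomial $T$
from Lemma~\ref{nodes}, with $\delta=1/4$. Comparing the sum with the integral,
we see that $\sum_j\kappa(\zeta,z_j)$ is bounded. So the modulus of
$H(\zeta)=\exp\sum_j\kappa(\zeta,z_j)$ is bounded above and below, uniformly in
$n$ and $\mu$. For $Z=\{\Psi(z_j)\}$, Lagrange's formula becomes
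\[
 (L_Zf)(\Psi(\zeta))=H(\zeta)\sum_{j=0}^n\frac{f(\Psi(z_j))}{H(z_j)}\,
 \frac{T(\zeta)}{T'(z_j)}
 \Big(\frac1{\zeta-z_j}-\partial_z\kappa(\zeta,z_j)\Big).
\]
By \eqref{h}, \eqref{T}, and \eqref{sumh}, both $|T|$ and $\sum_j|T'(z_j)|^{-1}$
are bounded. Hence the terms with $\partial_z\kappa$ contribute at most
$C_\Gamma\sup\|f\|$. The remaining part is $HP_\mu$, where $P_\mu$ interpolates
the values $f(\Psi(z_j))/H(z_j)$ at the points $z_j$. We finish by applying
Lemma~\ref{fan} to $P_\mu(r^2\zeta)$, using \eqref{mean} and \eqref{bernstein}.
\end{proof}

\section{Proof of Theorem \ref{main}: Necessity}

Say that $X$ has \emph{bounded interpolation} if there is a constant $\Lambda$
such that, for every $X$-valued polynomial $f$ and every $n$, some set $Z$ of
$n+1$ points in $K$ satisfies $\|L_Zf\|_\infty\le\Lambda\|f\|_\infty$.

\begin{proposition}\label{nec}
A space with bounded interpolation is a UMD space.
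\end{proposition}

This implies necessity. Indeed, if $X$ is not a UMD space, then no closed
subspace of finite codimension has bounded interpolation. So we can choose
separated spaces $E_k$, polynomials $f_k$ with values in $E_k$, and integers
$n_k$, such that $\|f_k\|_\infty=1$ and $\|L_Zf_k\|_\infty\ge4^k$ for all sets
$Z$ of $n_k+1$ points. The function $f=\sum_k2^{-k}f_k$ belongs to $A(K;X)$. By
\eqref{sep}, it satisfies $\|L_Zf\|_\infty\ge2^k/4$ for all these $Z$. Its
interpolants are therefore unbounded for every triangular family.

We prepare for the proof of the proposition with two lemmas. The first is a
version of the classical averaging proof of Faber's theorem. As before,
$N=n+1$.

\begin{lemma}\label{hastype}
A space with bounded interpolation has type $p$ for some $p>1$.
\end{lemma}

\begin{proof}
Otherwise the space contains the spaces $\ell^1_k$ uniformly, and hence also
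the finite-dimensional subspaces of $L^1(\T)$. So it is enough to show that
$L^1(\T)$ does not have bounded interpolation.

For $K=\T$, let $e_l(z)=z^l$ and $\sigma=m$. For $K=[-1,1]$, let
$e_l(\cos t)=\cos lt$ and let $\sigma$ be the arcsine measure. For $x\in K$,
define two functions of $\zeta\in\T$ by
\[
 f(x)=\sum_{|k|\le n}\Big(1-\frac{|k|}N\Big)e_{N+k}(x)\zeta^k,\qquad
 g(x)=\sum_{0<|k|\le n}\frac1k\,\overline{e_{N+k}(x)}\,\zeta^{-k}.
\]
Then $\|f(x)\|_1\le1$ because the Fej\'er kernel has norm $1$, and $|g(x)|\le C$
because the partial sums of $\sum k^{-1}\sin kt$ are uniformly bounded. For any
$Z$, the polynomial $L_Ze_{N+k}$ equals $e_{N+k}$ if $k<0$, and it is
orthogonal to $e_{N+k}$ in $L^2(\sigma)$ if $k>0$. Hence
\[
 C\|L_Zf\|_\infty\ge\Big|\iint(L_Zf)\,g\,dm\,d\sigma\Big|
 \ge\frac12\sum_{k=1}^n\frac{1-k/N}{k}\ge\frac{\log N-1}2 .\qedhere
\]
\end{proof}

The second lemma contains all that we will use about the nodes. It allows us to
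treat the circle and the interval together. We set $\theta=0$ if $K=\T$ and
$\theta=1$ if $K=[-1,1]$.

\begin{lemma}\label{factor}
Let $X$ have bounded interpolation, and let $E_0=\C x_0,E_1,\dots,E_M$ be
separated, with $\|x_0\|=1$. Let $S_0=Bx_0$ with $B>0$, and let $S_j$ be an
$E_j$-valued Laurent polynomial for $1\le j\le M$. Put $S=\sum_{j=0}^MS_j$ and
$\rho(\zeta)=\|S(\zeta)\|+\|S(\bar\zeta)\|$. Then there are a scalar function
$\omega$ and $E_j$-valued functions $a_j,c_j$, all holomorphic on
$\overline\D$, and $E_j$-valued Laurent polynomials $G_j$, with the following
properties. The function $\omega$ has no zeros in $\D$, and $\omega(0)=1$. For
$0<|z|\le1$,
\begin{equation}\label{two}
 \omega(z)G_j(z)=S_j(z)-a_j(z),\qquad
 \overline{\omega(z)}\,G_j(1/\bar z)=\theta S_j(\bar z)-c_j(\bar z).
\end{equation}
Finally, with $C$ depending only on $\Lambda$,
\begin{equation}\label{major}
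 B|\omega|+\|a_j\|+\|c_j\|\le C\rho\qquad\text{on }\T .
\end{equation}
\end{lemma}

\begin{proof}
The function $\rho$ is continuous and even, and it is positive by \eqref{sep}.
Approximating $\rho^{-2}$ by an even trigonometric polynomial and using the
Fej\'er--Riesz theorem, we find $\lambda>0$ and a polynomial $\psi$ with real
coefficients and no zeros in $\overline\D$ such that $\psi(0)=1$ and
$\lambda\le|\psi|\rho\le2\lambda$ on $\T$. Choose $n$ so that the frequencies of
all the functions $\xi_j=\psi S_j$ lie in $[-n,n]$. We define a variable $x$
and polynomials $f_j$ by
\begin{align*}
 x&=1/z, & f_j(x)&=z^{-N}\xi_j(z) &&\text{if }K=\T,\\
 x&=(z+1/z)/2, & f_j(x)&=z^{-N}\xi_j(z)+z^N\xi_j(1/z) &&\text{if }K=[-1,1].
\end{align*}
Then $\|\sum_jf_j\|_\infty\le4\lambda$. By hypothesis and \eqref{sep}, there is
one set $Z$ of $N$ points such that $\|f_j-L_Zf_j\|_\infty\le C\lambda$ for all
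$j$.

Write $f_j-L_Zf_j=\pi Q_j$, where $Q_j$ is a polynomial and $\pi$ is a scalar
polynomial of degree $N$ with zero set $Z$. We normalize $\pi$ so that the
polynomial $\Omega(z)=z^N\pi(x)$ satisfies $\Omega(0)=1$. All zeros of $\Omega$
lie on $\T$. With $G_j(z)=Q_j(x)$, we have
\[
 \Omega G_j=\psi S_j-b_j,\qquad
 b_j(z)=z^N(L_Zf_j)(x)-\theta z^{2N}\xi_j(1/z),
\]
and $b_j$ is a polynomial in $z$ that vanishes at $0$. For $j=0$, this shows
that $G_0$ has no pole at $0$. Thus $Q_0$ is constant, and $G_0=Bx_0$.

Set $\omega=\Omega/\psi$ and $a_j=b_j/\psi$. The first identity in \eqref{two}
holds, and $\|\omega G_j\|\le C\rho$ on $\T$. Since $\|S_j\|\le4\rho$ and
$G_0=Bx_0$, we obtain the bounds for $a_j$ and $\omega$ in \eqref{major}. If
$K=[-1,1]$, then $\omega$ has real Taylor coefficients and $G_j(1/z)=G_j(z)$,
so we take $c_j=a_j$. If $K=\T$, we take
$c_j(z)=-\overline{\omega(\bar z)}\,Q_j(z)$, whose norm at $\zeta\in\T$ is
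$\|\omega(\bar\zeta)G_j(\bar\zeta)\|\le C\rho(\zeta)$.
\end{proof}

If $\omega$ were constant, \eqref{two} would give a bound for the Riesz
projection at once. We will place test functions at $M$ widely separated scales
and find one scale, and one location, at which $\omega$ is nearly constant. The
resulting gain is almost a factor $M$, while Lemma~\ref{hastype} lets us add
the test functions at a cost of only $M^{1/p}$.

\begin{proof}[Proof of Proposition \ref{nec}]
Suppose that $X$ has bounded interpolation and is not a UMD space. Let
$p\in(1,2]$ be given by Lemma~\ref{hastype}. Fix $1<q<t<p$, and define $s>2$ by
$1/q=1/s+1/t$. Let $M$ be a large integer, and set
\[
 B=M^{1/p},\qquad \varepsilon=e^{-M^2}/(8M).
\]
Below, the constants $C$ and $c>0$ do not depend on $M$.

\smallskip
\emph{Step 1: The test functions.}
Choose separated spaces $E_0=\C x_0,E_1,\dots,E_M$ with $R_q(E_j)\ge M$ for
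$j\ge1$. Let $\eta_j$ be the $E_j$-valued function given by Lemma~\ref{test}.
Starting from $r_0=1/2$, we define $N_j$, $\tau_j$, and $r_j$ inductively.
First choose an integer $N_j$ with $r_{j-1}^{N_j}\le1/4$, and set
$S_j(z)=\eta_j(z^{N_j})$. Then choose $0<\tau_j<1$ so small that
\begin{equation}\label{close}
 |z|^{N_j}\ge\frac12\quad\text{and}\quad\|S_j(z)-S_j(z/|z|)\|\le\frac1M
 \qquad\text{for }e^{-\tau_j}\le|z|\le1 .
\end{equation}
Finally, put $r_j=e^{-\varepsilon\tau_j}$. Note that
$(r_{j-1}/r_j)^{N_j}\le1/2$, so the radii increase.

We integrate \eqref{type} over $\T$, with $x_j=S_j(\zeta)$. After changing the
signs of some of the $\eta_j$, we may then assume that the function $\rho$ of
Lemma~\ref{factor} satisfies $\|\rho\|_s\le CB$. That lemma gives \eqref{two},
with
\begin{equation}\label{norms}
 \|\omega\|_s\le C,\qquad \|a_j\|_s+\|c_j\|_s\le CB .
\end{equation}
By subharmonicity, the same bounds hold on all smaller concentric circles.

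The numbers $\int|\omega(r_j\zeta)|\,dm$ are nondecreasing in $j$ and lie
between $1$ and $C$. So there is an index $1\le j\le M$ such that
\begin{equation}\label{scale}
 \int|\omega(r_j\zeta)|\,dm-\int|\omega(r_{j-1}\zeta)|\,dm\le\frac CM .
\end{equation}
We fix this $j$ and write $G=G_j$ and $\tau=\tau_j$.

\smallskip
\emph{Step 2: Matching across the circle.}
We claim that the set
\[
 \mathcal B=\big\{z:\ |z|=r_j,\ \|G(z)-G(1/\bar z)\|>1/M\big\}
\]
has normalized arc length at most $C/M$.

The function $\log|\omega|$ has mean zero on circles $|z|=\varrho<1$. By
\eqref{norms}, its negative part therefore has mean at most $C$. Thus
\eqref{two}, \eqref{close}, and \eqref{norms} give
\[
 \int\log^+\|G(\varrho\zeta)\|\,dm\le C\log M,\qquad
 e^{-\tau}\le\varrho\le e^{\tau}.
\]
For real $y$, let $U(y)$ be the maximum of the subharmonic function
$v\mapsto\log^+\|G(e^{iv})\|$ on the disc $|v-y|\le\tau/2$. It is at most four
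times the average of this function over the disc $|v-y|\le\tau$. Hence $U$ has
mean at most $C\log M$ over a period, and so $U\le M^2$ outside a subset of
measure at most $C/M$. When $U(y)\le M^2$, Cauchy's estimate gives
\[
 \|G(e^{iy-\varepsilon\tau})-G(e^{iy+\varepsilon\tau})\|
 \le2\varepsilon\tau\cdot\frac{e^{M^2}}{\tau/4}=\frac1M .
\]
This proves the claim.

\smallskip
\emph{Step 3: The choice of a location.}
For $|z|=r_j$, put $Y(z)=1+\big(\|a_j(z)\|+\|c_j(\bar z)\|\big)/B$. For
$|z_0|=r_{j-1}$, let $\nu_{z_0}$ be harmonic measure at $z_0$ in the disc
$|z|<r_j$, and define
\[
 D(z_0)=M\Big(\int|\omega|\,d\nu_{z_0}-|\omega(z_0)|\Big)
 +M\nu_{z_0}(\mathcal B)+\int Y^s\,d\nu_{z_0}+|\omega(z_0)|^2 .
\]
All four terms are nonnegative. By \eqref{scale}, Step~2, and \eqref{norms},
the mean of $D$ over $|z_0|=r_{j-1}$ is at most $C$. The mean of $|\omega|$ over
this circle is at least $1$. So there is a point $z_0$ with
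$D(z_0)\le C|\alpha|$, where $\alpha=\omega(z_0)$. As $D(z_0)\ge1+|\alpha|^2$,
it follows that $c\le|\alpha|\le C$ and $D(z_0)\le C$.

Let $\phi$ be a M\"obius map of $\D$ onto $|z|<r_j$ with $\phi(0)=z_0$. From
now on, $z$ stands for $\phi(\zeta)$, and all integrals, norms, and conjugate
functions refer to the variable $\zeta\in\T$. We have obtained
\begin{equation}\label{local}
 \int\Big|\frac{\omega(z)}\alpha\Big|\,dm\le1+\frac CM,\qquad
 \int\mathbf 1_{\mathcal B}(z)\,dm\le\frac CM,\qquad \|Y(z)\|_s\le C .
\end{equation}

\smallskip
\emph{Step 4: Factoring $\omega$.}
The function $\ell=\log|\omega(z)/\alpha|$ has mean zero, so
$\int(e^\ell-1-\ell)\,dm\le C/M$. Put $\ell_1=\max(\ell,-1)$ and
$\ell_2=\ell-\ell_1\le0$. Since $\ell_1^2+|\ell_2|\le C(e^\ell-1-\ell)$, we get
\[
 \|\ell_1\|_2^2+\|\ell_2\|_1\le C/M .
\]
Write $\omega(z)=\alpha\omega_1\omega_2$, where
$\omega_k=\exp(\ell_k+i\widetilde{\ell_k})$. Then $|\omega_2|\le1$, and
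$1/\omega_1$ is holomorphic and bounded by $e$. Moreover,
$|1/\omega_1-1|\le e|\ell_1+i\widetilde{\ell_1}|$ and
$|1-\overline{\omega_2}/\omega_2|\le2\min(1,|\widetilde{\ell_2}|)$. We use the
$L^2$ bound for the conjugate function in the first case, and Kolmogorov's
inequality $m\{|\widetilde{\ell_2}|>y\}\le C/(My)$ in the second. Since $t>1$,
this gives
\begin{equation}\label{small}
 \|1/\omega_1-1\|_2\le CM^{-1/2},\qquad
 \|1-\overline{\omega_2}/\omega_2\|_t\le CM^{-1/t}.
\end{equation}

In view of \eqref{two}, we may set
\[
 u=\frac{S_j(z)-a_j(z)}{\alpha\omega_1}=\omega_2G(z),\qquad
 v=\frac{\theta S_j(\bar z)-c_j(\bar z)}{\overline{\alpha\omega_1}}
  =\overline{\omega_2}\,G(1/\bar z).
\]
Then $\|u\|+\|v\|\le CBY(z)$ pointwise, and
\[
 u-v=(1-\overline{\omega_2}/\omega_2)\,u
 +\overline{\omega_2}\,\big(G(z)-G(1/\bar z)\big).
\]
Consequently,
\[
 \|u-v\|\le CBY(z)\big(|1-\overline{\omega_2}/\omega_2|
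 +\mathbf 1_{\mathcal B}(z)\big)+1/M .
\]
H\"older's inequality, \eqref{local}, and \eqref{small} now give
\begin{equation}\label{uv}
 \|u-v\|_q\le CM^{1/p-1/t}+1/M .
\end{equation}

\smallskip
\emph{Step 5: The contradiction.}
The function $I=(\phi/r_j)^{N_j}$ is a finite Blaschke product with
$|I(0)|\le1/2$. Put
\[
 W(\zeta)=\eta_j(\zeta)/\alpha-\theta\,\eta_j(\bar\zeta)/\bar\alpha .
\]
By \eqref{close}, $S_j(z)$ and $S_j(\bar z)$ differ by at most $1/M$ from
$\eta_j(I)$ and $\eta_j(\bar I)$, respectively. So \eqref{small} and \eqref{uv}
show that
\[
 W\circ I=\frac{a_j(z)}{\alpha\omega_1}
 -\frac{c_j(\bar z)}{\overline{\alpha\omega_1}}+\Xi,\qquad
 \|\Xi\|_q\le C\gamma_M,\qquad \gamma_M=M^{1/p-1/t}+M^{-1/2}.
\]
All these functions take their values in $E_j$. The first term on the right is
holomorphic in $\zeta$, so $R$ leaves it unchanged. The second is
antiholomorphic, so $R$ replaces it by its mean. Both have $L^q$ norm at most
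$CB$, by \eqref{local}. Hence
\begin{equation}\label{upper}
 \|R(W\circ I)\|_q\le CB+C\gamma_MR_q(E_j).
\end{equation}

On the other hand,
\[
 R(W\circ I)=(RW)\circ I+\sum_{k\ge1}\widehat W(-k)\,\overline{I(0)}^{\,k},
\]
and the last sum has norm at most $C$. The image of $m$ under $I$ is harmonic
measure at $I(0)$, whose density is at least $1/3$. So
$\|(RW)\circ I\|_q\ge\|RW\|_q/3$. The projection onto the frequencies congruent
to $1$ modulo $3$ is a contraction on $L^q(\T;E_j)$, and it maps $RW$ to
$R\eta_j/\alpha$. By the choice of $\eta_j$, we obtain
\[
 \|R(W\circ I)\|_q\ge cR_q(E_j)-C .
\]
We compare this with \eqref{upper} and divide by $R_q(E_j)\ge M$. The result is
\[
 c\le CM^{1/p-1}+C\gamma_M,
\]
which is false for large $M$ because $1<t<p$.
\end{proof}

\end{document}
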